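\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremAA}{Theorem A'}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Myers-Steenrod for continuous Finsler metrics]{A smooth Myers-Steenrod theorem for continuous Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a manifold with a merely continuous Finsler metric carries a natural $C^\infty$ structure in which all local isometries are $C^\infty$. This structure is diffeomorphic to the given one and is compatible with it in every H\"older class of exponent less than $1$. Bilipschitz compatibility is impossible in general. For a $C^{k,\alpha}$ metric with $0<\alpha<1$, the two structures are $C^{k+1,\alpha}$-compatible. We also determine for which moduli of continuity and which tangent norms an isometry must be $C^1$ in the given coordinates. The main tool is a nonlinear mollifier that commutes with isometries.

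\medskip

\noindent 2020 Mathematics Subject Classification: 53B40, 53C60, 53C23, 57R10. \\
Keywords: Finsler metric, isometries, Myers-Steenrod theorem, smooth structure, Binet-Legendre metric.
\end{abstract}

\maketitle

\section{Introduction}

This paper proves a Myers-Steenrod theorem in which nothing is assumed about the metric beyond continuity. Matveev and Troyanov \cite{MT2017} showed that a distance preserving bijection between Finsler manifolds of class $C^{k,\alpha}$ is of class $C^{k+1,\alpha}$, provided $k+\alpha>0$. When $k=\alpha=0$ such a map need not be differentiable, by an example of Calabi and Hartman \cite[\S 6]{CH}. This leaves the following question: \emph{Is the lack of smoothness a property of the isometries, or only of the coordinates in which they are written?}

We show that it is always due to the coordinates. Earlier work is reviewed in the last section. Our manifolds are connected, without boundary, and come with a given $C^\infty$ atlas. Finsler metrics are continuous, and need not be reversible or strictly convex. A \emph{local isometry} is a homeomorphism between open subsets which preserves the distance in a neighborhood of each point.

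\begin{theoremA}
To every continuous Finsler manifold $(M,F)$ one can associate a $C^\infty$ structure $\cS_F$ on the topological manifold $M$, in such a way that the following holds.
\begin{enumerate}[\rm (a)]
\item Every local isometry between open subsets of $(M_1,F_1)$ and $(M_2,F_2)$ is a $C^\infty$ diffeomorphism with respect to $\cS_{F_1}$ and $\cS_{F_2}$.
\item The identity map $(M,\cS_F)\to M$ and its inverse are of class $C^{0,\beta}_{loc}$ for every $\beta<1$.
\item There are $C^\infty$ diffeomorphisms $(M,\cS_F)\to M$ arbitrarily close to the identity in the fine $C^0$ topology.
\end{enumerate}
\end{theoremA}

The range $\beta<1$ is optimal. In every dimension $n\geq2$ we construct a continuous Riemannian metric with an isometry that is not $C^1$ in any atlas bilipschitz compatible with the given one (Proposition \ref{prop.sharp}).

The structure $\cS_F$ depends only on the Binet-Legendre metric $g_F$, a Riemannian metric obtained from $F$ by averaging. The next result compares $\cS_F$ with the given atlas when $g_F$ has some regularity.

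\begin{theoremB}
A chart in which $g_F$ is of class $C^{k,\alpha}_{loc}$, with $k\geq 0$ and $0<\alpha<1$, is $C^{k+1,\alpha}_{loc}$-compatible with $\cS_F$. A chart in which $g_F$ is Dini continuous is $C^1$-compatible with $\cS_F$. In particular, $\cS_F$ is the given structure if $g_F$ is smooth.
\end{theoremB}

For $0<\alpha<1$, Theorems A and B contain the main theorem of \cite{MT2017} and strengthen it: one change of atlas of class $C^{k+1,\alpha}$ makes all local isometries $C^\infty$ at once. For $\alpha\in\{0,1\}$ Theorem A applies as well, but we do not claim $C^{k+1,\alpha}$-compatibility, and these borderline cases of \cite{MT2017} are not reproved here.

Finally we settle the question of differentiability in the given coordinates. Let $\Aut(N)$ be the group of linear maps preserving a Minkowski norm $N$.

\begin{theoremC}
Let $N$ be a Minkowski norm on $\R^n$ and $\omega$ a concave modulus of continuity. The following are equivalent.
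\begin{enumerate}[\rm (1)]
\item Every local isometry between $\omega$-continuous Finsler manifolds is $C^1$ near each point at which the tangent norm is linearly isometric to $N$.
\item Every such local isometry is differentiable at each such point.
\item $\int_0^1\omega(t)\,dt/t<\infty$, or the group $\Aut(N)$ is finite.
\end{enumerate}
\end{theoremC}

Thus the hypothesis $k+\alpha>0$ of \cite{MT2017} can be dropped when the tangent norms have finitely many symmetries, for instance when they are polyhedral.

In \S\ref{sec.prelim} we reduce Theorem A to a statement on metric spaces. In \S\ref{sec.moll} we construct a mollifier that commutes with isometries. Letting its scale tend to zero produces the charts of $\cS_F$; this is done in \S\ref{sec.A}. Theorem B is proved in \S\ref{sec.B}, and \S\ref{sec.C} contains the proof of Theorem C and the optimality of Theorem A(b). Applications to group actions are given in \S\ref{sec.appl}, and \S\ref{sec.hist} describes the sources of the problem and of our method.

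\section{Preliminaries}\label{sec.prelim}

\subsection{Finsler metrics and their Binet-Legendre metrics}

A \emph{Minkowski norm} is a convex, positively homogeneous function on a vector space that is positive away from $0$. A \emph{Finsler metric} is a continuous function $F$ on $TM$ whose restriction to each tangent space is a Minkowski norm. The distance $d_F(x,y)$ is the infimum of the $F$-lengths of the $C^1$ curves from $x$ to $y$.

A \emph{modulus} is a continuous, nondecreasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We call $F$ \emph{$\omega$-continuous} if locally, in coordinates,
$$|F(x,v)-F(y,v)|\leq C\,\omega(|x-y|)\,|v|.$$
It is \emph{Dini continuous} if this holds with $\int_0^1\omega(t)\,dt/t<\infty$.

The \emph{Binet-Legendre scalar product} $g_N$ of a Minkowski norm $N$ in dimension $n$ is defined through its dual: the squared length of a covector is $n+2$ times the mean value of its square over the unit ball of $N$. A linear map carrying $N_1$ to $N_2$ therefore carries $g_{N_1}$ to $g_{N_2}$. Applying this in each tangent space gives the Riemannian metric $g_F$, see \cite{MT2012}. In coordinates \cite[\S 2.2]{MT2017},
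$$g_F^{ij}(x)=n\int_{S^{n-1}}\frac{u_iu_j\,du}{F(x,u)^{n+2}}\ \Big/\int_{S^{n-1}}\frac{du}{F(x,u)^{n}}.$$
Hence $g_F$ is continuous, and it is $\omega$-continuous if $F$ is.

\subsection{Blow-ups of isometries}

The following lemma is a version, with moving base point, of the blow-up argument in \cite[\S 3]{MT2017}.

\begin{lemma}\label{lem.blow}
Let $\phi$ be a local isometry from $(M_1,F_1)$ to $(M_2,F_2)$, written in charts around $p$ and $\phi(p)$. Put $N_1=F_1(p,\cdot)$ and $N_2=F_2(\phi(p),\cdot)$. If $x_i\to p$ and $r_i\to0^+$, then a subsequence of
$$A_i(y)=\frac{\phi(x_i+r_iy)-\phi(x_i)}{r_i}$$
converges locally uniformly to a linear map $A$ with $N_2\circ A=N_1$. Moreover, $\phi$ preserves the Binet-Legendre length of curves, and so is a local isometry for $g_{F_1}$ and $g_{F_2}$.
\end{lemma}

\noindent\textbf{Proof.} By continuity, $d_{F_1}(x,y)/N_1(y-x)\to1$ as $x,y\to p$ with $x\ne y$, and similarly for $F_2$. So the $A_i$ are uniformly Lipschitz on each bounded set for large $i$, and any limit $A$ satisfies $A(0)=0$ and $N_2(A(y)-A(x))=N_1(y-x)$. The image of $A$ is closed, and it is open by invariance of domain. Thus $A$ is a surjective isometry for the norms $N_j(v)+N_j(-v)$, and it is linear by the Mazur-Ulam theorem.

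The map $A$ carries $g_{N_1}$ to $g_{N_2}$. Taking $r_i=|y_i-x_i|$ for sequences $x_i\ne y_i$ tending to $p$, we see that
$$d_{g_{F_2}}(\phi(x),\phi(y))/d_{g_{F_1}}(x,y)\to1\qquad\text{as } x,y\to p.$$
Since $p$ is arbitrary, lengths of curves are preserved. \qed

\subsection{Reduction to metric spaces}

A distance $d$ on an open set $U\subset\R^n$ is \emph{$\eps$-flat} if
$$(1+\eps)^{-1}|x-y|\leq d(x,y)\leq(1+\eps)|x-y|\qquad(x,y\in U).$$
An \emph{$\eps$-flat chart} of a metric space is a homeomorphism from an open subset onto an open ball of $\R^n$ which carries the distance to an $\eps$-flat one. We will prove the following

\begin{theoremAA}
There are constants $\eps_0,C_0>0$, depending only on $n$, such that every metric space $(X,d)$ covered by $n$-dimensional $\eps_0$-flat charts carries a $C^\infty$ structure $\cS_d$ with the following properties.
\begin{enumerate}[\rm (a)]
\item Local isometries between such spaces are $C^\infty$.
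\item An $\eps$-flat chart with $\eps\leq\eps_0$ and its inverse are locally H\"older continuous of exponent $1-C_0\eps$ with respect to $\cS_d$.
\item If $X$ is a smooth manifold covered by smooth $\eps_0$-flat charts, there are diffeomorphisms $(X,\cS_d)\to X$ arbitrarily close to the identity in the fine $C^0$ topology.
\end{enumerate}
\end{theoremAA}

The distance of a continuous Riemannian metric has smooth $\eps$-flat charts around each point, for every $\eps>0$. So Theorem A follows from Theorem A' and Lemma \ref{lem.blow} if we set $\cS_F=\cS_d$ with $d=d_{g_F}$.

\section{A mollifier commuting with isometries}\label{sec.moll}

Fix once and for all a smooth function $\chi:\R\to[0,\infty)$ that is positive exactly on $(-\infty,1)$. The structure $\cS_d$ may depend on this choice, but on no other. In this section $C$ denotes constants depending only on $n$ and $\chi$. We write $B(a,r)$ for Euclidean balls and set
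$$e_{a,r}(x)=\chi(|x-a|^2/r^2).$$
For fixed $r$, the functions $e_{a,r}$ form a smooth $n$-dimensional manifold of bump functions. We look for a substitute for this manifold when the distance is only $\eps$-flat. The functions $\chi(d(a,\cdot)^2/r^2)$ will not do, since they do not depend smoothly on $a$.

\subsection{Balanced functions}

Let $X$ be a locally compact metrizable space with a Radon measure $m$ and a continuous function $q$ on $X\times X$. Later $q$ will be a squared distance. For $w\in C_c(X)$ with $\int w\,dm>0$, let $\mu_w=w\,m/\int w\,dm$, a signed measure of total mass one. Put
$$\rho_w(x)=\int q(x,y)\,d\mu_w(y)-\frac12\iint q\,d\mu_w\,d\mu_w,\qquad T_rw=\chi(\rho_w/r^2).$$
If $X\subset\R^n$, the \emph{barycenter} of $w$ is $\bary(w)=\int x\,d\mu_w$. Expanding the squares, we find for any linear map $A$ that
\begin{equation}\label{eq.eucl}
q(x,y)=|A(x-y)|^2\quad\Longrightarrow\quad\rho_w(x)=|A(x-\bary(w))|^2.
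\end{equation}
In the Euclidean case, then, $T_r$ is a retraction onto the manifold of the $e_{a,r}$.

Let $Lv=\frac{d}{dt}\big|_{t=0}T_r(w+tv)$ for $v\in C_c(X)$. The function $Lv$ contains the factor $\chi'(\rho_w/r^2)$, so it vanishes wherever $T_rw$ does. If $T_rw$ has compact support, $L$ is therefore an endomorphism of $C_c(X)$. In that case let $E$ be the sum of the generalized eigenspaces of its complexification for the eigenvalues of modulus greater than $1/2$.

\medskip

\noindent\textbf{Definition.} The function $w$ is \emph{$r$-balanced} if $T_rw$ has compact support and $w-T_rw\in E$.

\medskip

This notion is invariant under isomorphisms of $(X,q,m)$ and under the rescalings $(q,m,r)\mapsto(\lambda^2q,cm,\lambda r)$. Since $E$ lies in the range of $L$, we also have the following two facts.
\begin{enumerate}
\item[(L1)] A balanced function $w$ vanishes wherever $T_rw$ does.
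\item[(L2)] If $w$ and $T_rw$ have compact support in an open set $O\subset X$, then $w$ is $r$-balanced in $X$ if and only if it is $r$-balanced in $O$.
\end{enumerate}
For (L2), note that $E$ consists of functions compactly supported in $O$, and that the action of $L$ on such functions is computed within $O$.

\subsection{Balanced functions at unit scale}

Let $K=\bar B(0,4)$, and consider the Banach space $\mathcal D=C(K\times K)\times L^\infty(K)$. An element $\xi=(q,\theta)$ near $\xi_0=(|x-y|^2,1)$ provides data $(K,q,m)$ as above, with $m=\theta\,dx$.

\begin{lemma}\label{lem.ift}
For every sufficiently small $\delta>0$ there are a neighborhood $\mathcal N$ of $(\xi_0,0,1)$ in $\mathcal D\times\R^n\times\R$ and a $C^\infty$ map $W:\mathcal N\to C(K)$ with the following property. The function $W(\xi,b,s)$ is the unique $w\in C(K)$ that is $s$-balanced for $\xi$, has barycenter $b$, and satisfies $\|w-e_{0,1}\|_\infty<\delta$.
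\end{lemma}

\noindent\textbf{Proof.} Near the base point $(\xi,s,w)=(\xi_0,1,e_{0,1})$, both $T_sw\in C(K)$ and $\bary(w)$ are $C^\infty$ functions of $(\xi,s,w)$. Indeed they are built from bounded multilinear maps, division by nonzero scalars, and composition with $\chi$. So the operator $L$ on $C(K)$ also depends smoothly on $(\xi,s,w)$.

Let $P_0$ be the value of $L$ at the base point. By \eqref{eq.eucl} we have $P_0=J\circ\ell$, where $J=\partial_be_{b,1}|_{b=0}$ and $\ell$ is the differential of $w\mapsto\bary(w)$. Since $\bary(e_{b,1})=b$ for $\xi_0$, we have $\ell\circ J=I$. Thus $P_0$ is a projection of rank $n$ with kernel $\ker\ell$.

Near the base point, the spectrum of $L$ lies in the two open discs of radius $1/4$ around $0$ and $1$. The spectral projection
$$P=\frac1{2\pi i}\oint_{|\lambda-1|=1/4}(\lambda-L)^{-1}\,d\lambda$$
is a real operator of rank $n$ that depends smoothly on $(\xi,s,w)$, and its complexified range is $E$. We may assume $\|P-P_0\|<1$, so that $I-P_0$ is injective on $\ker P$. Hence $w$ is $s$-balanced with barycenter $b$ if and only if
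$$\Psi(\xi,s,w):=\big(\bary(w),\ (I-P_0)(I-P)(w-T_sw)\big)=(b,0)$$
in $\R^n\times\ker P_0$. At the base point $w-T_sw=0$, so the differential of $\Psi$ in $w$ is $v\mapsto(\ell v,(I-P_0)v)$. This is an isomorphism, with inverse $(b,v)\mapsto Jb+v$. The implicit function theorem concludes the proof. \qed

\medskip

We fix $\delta$ and $\mathcal N$ so small that $\|w-e_{0,1}\|_\infty<\delta$ implies $\int w\,dm>0$ and $|\mu_w|(K)\leq2$. For $(b,s)$ near $(0,1)$ we have $W(\xi_0,b,s)=e_{b,s}$. After shrinking $\mathcal N$, the functions $\partial_{b_i}W$ are therefore linearly independent in $L^2(m)$. Define $Y(\xi,b,s)\in\R^n$ by the condition
\begin{equation}\label{eq.Y}
\partial_sW+\sum_iY^i\,\partial_{b_i}W\ \perp\ \partial_{b_j}W\quad\text{in }L^2(m),\qquad j=1,\dots,n.
\end{equation}
This is an invertible linear system with smooth coefficients, so $Y$ is $C^\infty$. We may assume that $\mathcal N$ is convex and that the derivatives of $W$ and $Y$ of order at most two are bounded on it.

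\subsection{The mollifier of a flat distance}

Let $d$ be an $\eps$-flat distance on an open set $U\subset\R^n$. From now on $q=d^2$, and $m$ is the $n$-dimensional Hausdorff measure of $d$, normalized so that $m=\theta\,dx$ with $|\theta-1|\leq C\eps$. Put
$$U_r=\{a:\bar B(a,5r)\subset U\},\qquad\hat U=\{(a,r):r>0,\ a\in U_r\}.$$
For $(a,r)\in\hat U$, the rescaled data
$$\xi_{a,r}=\big(r^{-2}d(a+rx,a+ry)^2,\ \theta(a+rx)\big)\in\mathcal D$$
satisfy $\|\xi_{a,r}-\xi_0\|\leq C\eps$. We assume $\eps\leq\eps_0$, where $\eps_0$ is small enough for the estimates of this section. In general $\xi_{a,r}$ is not even continuous in $(a,r)$. Nevertheless we have the following

\begin{proposition}\label{prop.moll}
\begin{enumerate}[\rm (i)]
\item For $(a,r)\in\hat U$ there is a unique $r$-balanced function $w_{a,r}\in C_c(U)$ with support in $B(a,3r)$, barycenter $a$, and $\|w_{a,r}-e_{a,r}\|_\infty<\delta$. It vanishes outside $B(a,2r)$, and $\|w_{a,r}-e_{a,r}\|_\infty\leq C\eps$.
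\item The map $(a,r)\mapsto w_{a,r}$ is $C^\infty$ for the supremum norm, with first derivatives bounded by $C/r$. The functions $\partial_{a_i}w_{a,r}$ span a space $V_{a,r}$ of dimension $n$.
\item Let $Z(a,r)\in\R^n$ be the vector for which $\partial_rw_{a,r}+\sum_iZ^i\partial_{a_i}w_{a,r}$ is orthogonal to $V_{a,r}$ in $L^2(m)$. Then $Z$ is $C^\infty$ on $\hat U$, and
\begin{equation}\label{eq.ZY}
\partial_a^jZ(a,r)=r^{-j}\,\partial_b^jY(\xi_{a,r},0,1),\qquad j\geq0.
\end{equation}
\item If $d(x,y)=|A(x-y)|$ with $A$ linear, then $Z=0$. In general
\begin{equation}\label{eq.Zbound}
|Z|\leq\kappa,\qquad\|\partial_aZ\|\leq\kappa/r,\qquad\text{where }\kappa=C_0\eps\leq1/10.
\end{equation}
\end{enumerate}
The function $w_{a,r}$ and the vector $Z(a,r)$ depend only on the restriction of $d$ to $\bar B(a,4r)$.
\end{proposition}

\noindent\textbf{Proof.} Let $w$ be continuous on $\bar B(a,4r)$, with $\|w-e_{a,r}\|_\infty<\delta$ and $|\bary(w)-a|\leq r/10$. The formula for $\rho_w$ makes sense on all of $U$. Since $\mu_w$ has total variation at most $2$, comparison with \eqref{eq.eucl} gives
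$$\big|\rho_w(x)-|x-\bary(w)|^2\big|\leq C\eps\,(|x-a|^2+r^2).$$
So $\rho_w\geq2r^2$ outside $B(a,2r)$, and
\begin{equation}\label{eq.far}
T_{rs}w=0\quad\text{on }U\setminus B(a,2r),\qquad 0<s\leq\sqrt2.
\end{equation}

Apply this to $w(x)=W(\xi_{a,r},b,s)((x-a)/r)$ with $(b,s)$ near $(0,1)$. By (L1), this function vanishes outside $B(a,2r)$. We extend it by zero. By (L2) with $O=B(a,3r)$, it is then $rs$-balanced in $U$, and its barycenter is $a+rb$. For $(b,s)=(0,1)$ this gives the existence of $w_{a,r}$ and the estimate in (i). Conversely, a function with the properties listed in (i) is $r$-balanced in $\bar B(a,4r)$ by \eqref{eq.far} and (L2). Uniqueness thus follows from Lemma \ref{lem.ift}.

For $(b,s)$ close enough to $(0,1)$, the function $w$ above has all the properties that characterize $w_{a+rb,rs}$. Hence
\begin{equation}\label{eq.key}
w_{a+rb,\,rs}(a+rx)=W(\xi_{a,r},b,s)(x).
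\end{equation}
With $(a,r)$ fixed, the right side is smooth in $(b,s)$. This proves (ii). From \eqref{eq.Y} and \eqref{eq.key} we get $Z(a+rb,rs)=Y(\xi_{a,r},b,s)$, which proves (iii) and the last assertion.

If $d(x,y)=|A(x-y)|$, then $m$ is a multiple of Lebesgue measure. By \eqref{eq.eucl}, the function $\chi(|A(x-a)|^2/r^2)$ is fixed by $T_r$, so it equals $w_{a,r}$. Now $\partial_rw_{a,r}$ is even in $x-a$ and $\partial_{a_i}w_{a,r}$ is odd, whence $Z=0$. In particular $\partial_b^jY(\xi_0,0,1)=0$ for all $j\ge0$, and \eqref{eq.Zbound} follows from \eqref{eq.ZY} and the mean value inequality. \qed

\medskip

We write $\mu_{a,r}$ for the measure associated with $w_{a,r}$. A \emph{trajectory} is a solution of $\dot a(t)=Z(a(t),t)$. Equivalently, $\frac d{dt}w_{a(t),t}$ is orthogonal to $V_{a(t),t}$.

\begin{proposition}\label{prop.equi}
Let $\phi:(U,d)\to(U',d')$ be a distance preserving bijection between open sets with $\eps$-flat distances. On the open set of those $(a,r)\in\hat U$ with $\bar B(\phi(a),6r)\subset U'$, define
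$$\phi_r(a)=\int\phi\,d\mu_{a,r}.$$
Then $\phi_r(a)$ is $C^\infty$ in $(a,r)$, and
\begin{equation}\label{eq.equi}
|\phi_r(a)-\phi(a)|\leq C\eps r,\qquad w_{a,r}=w'_{\phi_r(a),r}\circ\phi.
\end{equation}
If $a(t)$ is a trajectory for $d$ in this set, then $\phi_t(a(t))$ is a trajectory for $d'$.
\end{proposition}

\noindent\textbf{Proof.} Smoothness follows from Proposition \ref{prop.moll}(ii). Since $\phi$ preserves distance and Hausdorff measure, the function $v=w_{a,r}\circ\phi^{-1}$ is $r$-balanced in $U'$ and has barycenter $\phi_r(a)$.

The map $\phi$ is $(1+\eps)^2$-bilipschitz for the Euclidean distance, and $e_{a,r}(x)$ depends only on $|x-a|/r$. Therefore $v$ is supported in $\bar B(\phi(a),2(1+\eps)^2r)$ and $\|v-e_{\phi(a),r}\|_\infty\leq C\eps$. As $|\theta'-1|\leq C\eps$, the barycenter of $v$ lies within $C\eps r$ of $\phi(a)$. It follows that $(\phi_r(a),r)\in\hat U'$, that $v$ is supported in $B(\phi_r(a),3r)$, and that $\|v-e_{\phi_r(a),r}\|_\infty\leq C\eps<\delta$. By uniqueness $v=w'_{\phi_r(a),r}$, which proves \eqref{eq.equi}.

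Composition with $\phi^{-1}$ is a linear isometry $L^2(m)\to L^2(m')$. Differentiating \eqref{eq.equi} in $a$ shows that it maps $V_{a,r}$ into $V'_{\phi_r(a),r}$, hence onto it, as both spaces have dimension $n$. So it preserves the orthogonality condition that defines trajectories. \qed

\section{Proof of Theorem A}\label{sec.A}

As explained in \S\ref{sec.prelim}, it suffices to prove Theorem A'.

\subsection{The charts}

Let $U$ be a ball with an $\eps$-flat distance, $\eps\leq\eps_0$. For $a\in U_r$ and $t\leq r$, let $\Phi_{t,r}(a)$ be the position at time $t$ of the trajectory that passes through $a$ at time $r$. By \eqref{eq.Zbound} we have $|\Phi_{t,r}(a)-a|\leq\kappa(r-t)$. So the trajectory stays in $\hat U$ and exists for all $t\in(0,r]$, and $\Phi_{t,r}:U_r\to U_t$ is a smooth open embedding. The limit $h_r=\lim_{t\to0}\Phi_{t,r}$ exists and satisfies
\begin{equation}\label{eq.h}
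|h_r-\Phi_{t,r}|\leq\kappa t,\qquad h_r=h_t\circ\Phi_{t,r}.
\end{equation}

\begin{lemma}\label{lem.h}
The map $h_r$ is a homeomorphism from $U_r$ onto an open subset of $U$. Both $h_r$ and its inverse are locally H\"older continuous of exponent $1-\kappa$. If $\bar B(p,6r)\subset U$, then $p\in h_r(B(p,r))$.
\end{lemma}

\noindent\textbf{Proof.} The sets $U_t$ are convex, so \eqref{eq.Zbound} and Gronwall's inequality give
\begin{equation}\label{eq.gron}
(t/r)^{\kappa}|a-a'|\leq|\Phi_{t,r}(a)-\Phi_{t,r}(a')|\leq(t/r)^{-\kappa}|a-a'|.
\end{equation}
Put $\lambda=|a-a'|/r$. With \eqref{eq.h} we obtain, for every $\tau\in(0,1]$,
$$\lambda\tau^{\kappa}-2\kappa\tau\leq|h_r(a)-h_r(a')|/r\leq\lambda\tau^{-\kappa}+2\kappa\tau.$$
If $0<\lambda\leq1$, we take $\tau=\lambda^{1/(1-\kappa)}$ on the left and $\tau=\lambda^{1/(1+\kappa)}$ on the right. This gives
$$(1-2\kappa)\lambda^{1/(1-\kappa)}\leq|h_r(a)-h_r(a')|/r\leq(1+2\kappa)\lambda^{1/(1+\kappa)}.$$
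If $\lambda>1$, the choice $\tau=1$ gives the lower bound $(1-2\kappa)\lambda$. So $h_r$ is injective and satisfies the H\"older estimates, and it is open by invariance of domain. Finally, $a\mapsto p+a-h_r(a)$ maps $\bar B(p,\kappa r)$ into itself, and Brouwer's theorem gives a point $a$ with $h_r(a)=p$. \qed

\medskip

We define $\cS_d$ by the atlas of all maps $h_r^{-1}\circ\psi$, where $\psi$ is an $\eps_0$-flat chart of $X$ and $r>0$. Their domains cover $X$. By \eqref{eq.h}, the charts coming from the same $\psi$ are smoothly compatible, since their transition maps are the $\Phi_{t,r}$. Compatibility for different $\psi$ is a special case of the next step.

\subsection{Smoothness of local isometries}

Write a local isometry in two flat charts with images $U$ and $U'$, and let $p$ be a point of its domain. Near $p$ it is a distance preserving bijection $\phi:O\to O'$ between open subsets of $U$ and $U'$. Take any $r$ so small that $\bar B(p,10r)\subset O$ and $\bar B(\phi(p),10r)\subset O'$.

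For $a\in B(p,r)$, the trajectory $\Phi_{t,r}(a)$ stays in $B(p,2r)$. Passing from $U,U'$ to $O,O'$ does not change the mollifiers or the vector fields, so Proposition \ref{prop.equi} yields
$$\phi_t(\Phi_{t,r}(a))=\Phi'_{t,r}(\phi_r(a)),\qquad0<t\leq r.$$
Letting $t\to0$ and using the estimate in \eqref{eq.equi}, we get
\begin{equation}\label{eq.conj}
\phi\circ h_r=h'_r\circ\phi_r\qquad\text{on }B(p,r).
\end{equation}
The set $h_r(B(p,r))$ is a neighborhood of $p$. Thus, in the new charts, $\phi$ coincides near $p$ with its own mollification $\phi_r$, which is $C^\infty$.

Applied to the identity of $X$, this shows that our atlas is $C^\infty$. Applied to a general local isometry and its inverse, it proves (a). Assertion (b) follows from Lemma \ref{lem.h}.

\subsection{The diffeomorphism type}

It remains to prove (c). In a flat chart put $\nu_{x,t}=\mu_{h_t^{-1}(x),t}$, regarded as a measure on $X$. By \eqref{eq.equi} and \eqref{eq.conj}, two charts give the same measure $\nu_{x,t}$ for all small $t$, locally uniformly in $x$.

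Choose a proper smooth embedding $\iota:X\to\R^N$ for the given structure, and a smooth retraction $\pi$ of a tubular neighborhood onto $X$. Choose a locally finite cover of $X$ by open sets $O_i$, each with compact closure in the domain of a smooth $\eps_0$-flat chart. For small enough numbers $t_i>0$, the formula
$$f(x,t)=\pi\Big(\int\iota\,d\nu_{x,t}\Big)$$
defines a map $\bigcup_iO_i\times(0,t_i)\to X$, and $f(x,t)\to x$ as $t\to0$, uniformly on each $O_i$.

We now work in the $i$-th chart. Fix $r_i\leq1$ such that $c=h_{r_i}^{-1}(x)$ is an $\cS_d$-coordinate on a neighborhood of $\bar O_i$. Then
$$f=G(\Phi_{t,r_i}(c),t),\qquad\text{where }G(a,t)=\pi\Big(\int\iota\,d\mu_{a,t}\Big).$$
So $f$ is smooth when its source carries $\cS_d$ and its target carries the given structure. To estimate $G$, write $\iota(y)=\iota(a_0)+D\iota(a_0)(y-a_0)+R(y)$, with $R(y)=O(|y-a_0|^2)$. Since $\mu_{a,t}$ has mass one and barycenter $a$,
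$$\int\iota\,d\mu_{a,t}=\iota(a_0)+D\iota(a_0)(a-a_0)+\int R\,d\mu_{a,t}.$$
By Proposition \ref{prop.moll}, the first derivatives of $\mu_{a,t}$ are supported in $\bar B(a,2t)$ and have total variation $O(1/t)$. Evaluating at $a=a_0$, we obtain, locally uniformly in $a$,
$$G=a+O(t^2),\qquad\partial_aG=I+O(t),\qquad\partial_tG=O(t).$$
In view of \eqref{eq.Zbound} and \eqref{eq.gron}, we can decrease $t_i$ so that
$$|\partial_cf\cdot v|\geq\tfrac12\sqrt t\,|v|\quad\text{and}\quad|\partial_tf|\leq1\qquad\text{on }O_i\times(0,t_i).$$

Let $(\eta_i)$ be an $\cS_d$-smooth partition of unity subordinate to $(O_i)$, and let $u=\sum_i s_i\eta_i$ with constants $s_i>0$. If these are small enough, then $u^2<t_i$ and $|\partial_cu|<1/4$ on $O_i$ for all $i$. The map $H(x)=f(x,u(x)^2)$ then satisfies
$$|\partial_cH\cdot v|\geq u\,(\tfrac12-2|\partial_cu|)\,|v|>0\qquad(v\neq0).$$
So $H:(X,\cS_d)\to X$ is a local diffeomorphism. By decreasing the $s_i$ we can make it as close to the identity as we wish in the fine $C^0$ topology. It is then proper and homotopic to the identity. A proper local diffeomorphism of connected manifolds is a covering, and a covering that is a homotopy equivalence has one sheet. Hence $H$ is a diffeomorphism. This completes the proof of Theorems A' and A. \qed

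\section{Proof of Theorem B}\label{sec.B}

Write $g=g_F$ in the chart under consideration, and fix a point $p$. After a linear change of coordinates, $g(p)=I$. We must show that $h_r$ is a diffeomorphism of the stated class when $U=B(p,R)$ is small. In the Dini case we set $k=0$. Constants may now depend on $g$, $k$, $\alpha$ and $r$.

For $a_0\in U$, let $\tilde g$ be the Taylor polynomial of degree $k$ of $g$ at $a_0$. Objects associated with $\tilde g$ are marked with a tilde. If $R$ is small, then $g$ and all the $\tilde g$ are uniformly close to $I$ on $B(p,10R)$. Their distances are then $\eps$-flat on $U$, with $\eps$ so small that the derivatives of $Y$ of order at most $k+3$ are bounded on a convex set containing all $(\xi_{a,t},0,1)$ and $(\tilde\xi_{a,t},0,1)$.

The Hausdorff measure of $d_g$ is $\sqrt{\det g}\,dx$, and almost shortest curves between points of $\bar B(a_0,4t)$ stay in $B(a_0,20t)$. The same holds for $\tilde g$. Therefore $\|\xi_{a_0,t}-\tilde\xi_{a_0,t}\|\leq C\sup_{B(a_0,20t)}|g-\tilde g|$, and \eqref{eq.ZY} gives
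\begin{equation}\label{eq.comp}
\|\partial_a^j(Z-\tilde Z)(a_0,t)\|\leq Ct^{-j}\sup_{B(a_0,20t)}|g-\tilde g|,\qquad j\leq k+2.
\end{equation}

\subsection{The Dini case}

Here $\tilde g$ is constant, so $\tilde Z=0$ and $\|\partial_aZ\|\leq C\omega(t)/t$. This bound is integrable. From the linear equation $\partial_tD\Phi_{t,r}=\partial_aZ\cdot D\Phi_{t,r}$ we conclude that $D\Phi_{t,r}$ and its inverse matrix converge uniformly as $t\to0$. So $h_r$ is a $C^1$ diffeomorphism onto its image.

\subsection{The H\"older case}

The metrics $\tilde g$ form a bounded family of polynomials and are uniformly positive near $p$. If $R$ is small, their squared distances are therefore smooth on $U\times U$, with bounds on all derivatives that do not depend on $a_0$. These functions vanish to second order on the diagonal. By Taylor's formula, $\tilde d(x,y)^2=Q_{x,y}(y-x)$ for a quadratic form $Q_{x,y}$ that depends smoothly on $(x,y)$, again with uniform bounds. Thus
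$$\tilde\xi_{a,t}=\Big(Q_{a+tx,\,a+ty}(y-x),\ \sqrt{\det\tilde g(a+tx)}\Big)$$
is a smooth function of $a$ with values in $\mathcal D$, and its derivatives are bounded independently of $t$ and $a_0$. The chain rule applied to $\tilde Z(a,t)=Y(\tilde\xi_{a,t},0,1)$ gives $\|\partial_a^j\tilde Z\|\leq C$ for $j\leq k+2$. The supremum in \eqref{eq.comp} is $O(t^{k+\alpha})$, so
\begin{equation}\label{eq.Zk}
\|\partial_a^jZ\|\leq Ct^{\alpha-1}\quad(1\leq j\leq k+1),\qquad\|\partial_a^{k+2}Z\|\leq Ct^{\alpha-2}.
\end{equation}

Write $\Phi=\Phi_{t,r}$. Then $\partial_tD^j\Phi-\partial_aZ\cdot D^j\Phi$ is a sum of terms $\partial_a^lZ\,(D^{j_1}\Phi,\dots,D^{j_l}\Phi)$ with $2\leq l\leq j$ and $1\le j_1,\dots,j_l<j$. By \eqref{eq.Zk}, Gronwall's inequality and induction on $j$, we get
$$\|D^j\Phi\|\leq C,\quad\|\partial_tD^j\Phi\|\leq Ct^{\alpha-1}\quad(1\leq j\leq k+1),\qquad\|D^{k+2}\Phi\|\leq Ct^{\alpha-1}.$$
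Hence $h_r$ is $C^{k+1}$ and $\|D^{k+1}h_r-D^{k+1}\Phi_{t,r}\|\leq Ct^\alpha$. It follows that
$$\|D^{k+1}h_r(a)-D^{k+1}h_r(a')\|\leq Ct^\alpha+Ct^{\alpha-1}|a-a'|,\qquad0<t\leq r.$$
Taking $t=|a-a'|$ shows that $h_r\in C^{k+1,\alpha}_{loc}$. Its differential is invertible by the Dini case, so $h_r^{-1}$ is of the same class. \qed

\section{Isometries in the given coordinates}\label{sec.C}

\subsection{Proof of Theorem C}

The implication (1) $\Rightarrow$ (2) is trivial.

\smallskip

(3) $\Rightarrow$ (1). If $\omega$ satisfies the Dini condition, then the Binet-Legendre metrics are Dini continuous, and Theorems A and B apply.

Assume now that $\Aut(F_1(p,\cdot))$ is finite. In this case we use only the continuity of the metrics. First, $\Aut(F_1(x,\cdot))$ is finite for all $x$ near $p$. Otherwise, as these are compact Lie groups, there would be points $p_i\to p$ and matrices $\Lambda_i$ of norm one such that $e^{t\Lambda_i}$ preserves $F_1(p_i,\cdot)$ for all $t$. A limit of the $\Lambda_i$ would generate a nontrivial one-parameter subgroup of $\Aut(F_1(p,\cdot))$.

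Let $\phi$ be the local isometry. Take $\zeta\in C_c^\infty(\R^n)$ with integral one, and consider the ordinary mollification $\phi^{(r)}(x)=\int\phi(x+ry)\zeta(y)\,dy$. Its differential
$$D\phi^{(r)}(x)=-\int\frac{\phi(x+ry)-\phi(x)}{r}\otimes\nabla\zeta(y)\,dy$$
is bounded and continuous in $(x,r)$, for $x$ near $p$ and $r>0$ small. The set of its cluster values as $(x,r)\to(p,0)$ is
$$\bigcap_{s>0}\overline{\{D\phi^{(r)}(x):|x-p|<s,\ 0<r<s\}}.$$
This is a decreasing intersection of compact connected sets, so it is nonempty and connected. By Lemma \ref{lem.blow} it consists of linear isometries from $F_1(p,\cdot)$ to $F_2(\phi(p),\cdot)$, and there are only finitely many of these. So it is a single point.

The same holds at all points near $p$. Therefore $D\phi^{(r)}(x)$ extends continuously to $r=0$, and so converges uniformly near $p$ as $r\to0$. Thus $\phi$ is $C^1$ near $p$.

\smallskip

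(2) $\Rightarrow$ (3). Suppose that (3) fails. We use a slowly turning spiral, a classical type of example. Choose coordinates in which $g_N$ is the standard scalar product. Then $\Aut(N)$ is an infinite closed subgroup of $O(n)$, so $n\geq2$ and $\Aut(N)$ contains a one-parameter group $e^{t\Lambda}$ with $\Lambda\neq0$ skew-symmetric. On the unit ball $B$ define $\phi(0)=0$ and
$$\phi(x)=e^{\vartheta(|x|)\Lambda}x,\qquad\vartheta(s)=\int_s^1\frac{\omega(t)}t\,dt.$$
This is a homeomorphism of $B$. For $x\neq0$ and $\hat x=x/|x|$ we have
$$D\phi(x)=e^{\vartheta(|x|)\Lambda}(I-S(x)),\qquad S(x)v=\omega(|x|)\langle\hat x,v\rangle\Lambda\hat x.$$
Put $S(0)=0$. Since $S(x)^2=0$, the matrix $I-S(x)$ is invertible. For $0<|x|\leq|y|$, the concavity of $\omega$ gives
$$\|S(x)-S(y)\|\leq C\omega(|x-y|)+C\omega(|x|)\min\{1,|x-y|/|x|\}\leq C'\omega(|x-y|).$$
So $F(x,v)=N(v-S(x)v)$ is an $\omega$-continuous Finsler metric with $F(0,\cdot)=N$.

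Away from the origin, $\phi$ is a $C^1$ diffeomorphism with $\phi^*N=F$. As $n\geq2$, deleting the origin does not change either distance, so $\phi$ is an isometry from $(B,F)$ to $(B,N)$. But $\vartheta(t)\to\infty$ as $t\to0$. If $v$ is a unit vector with $\Lambda v\neq0$, then $\phi(tv)/t=e^{\vartheta(t)\Lambda}v$ has no limit, and (2) fails. \qed

\subsection{Optimality of Theorem A}

The spiral above becomes smooth after a bilipschitz change of coordinates, namely $\phi$ itself. This is not always possible.

\begin{proposition}\label{prop.sharp}
For every $n\geq2$ there is a continuous Riemannian $n$-manifold with an isometric involution that is not $C^1$ in any $C^1$ atlas locally bilipschitz compatible with the given one.
\end{proposition}

\noindent\textbf{Proof.} We construct a reflection in a curve of infinite length. On the unit disc let
$$b(z)=\frac18\sum_{k\geq1}\frac{z^{2^k}}{\sqrt k},\qquad f(z)=\int_0^ze^{b(\zeta)}\,d\zeta.$$
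Since $\sum_k2^ks^{2^k-1}\leq2/(1-s)$ for $0\le s<1$, the quantity $(1-|z|^2)|b'(z)|$ is at most $1/2$. Since $1/\sqrt k\to0$, it tends to $0$ as $|z|\to1$. Becker's theorem \cite{Becker} states that if $\sup\,(1-|z|^2)|zf''/f'|<1$, then $f$ extends to a quasiconformal homeomorphism of $\mathbb C$ by
\begin{equation}\label{eq.becker}
f(1/\bar z)=f(z)+(1/\bar z-z)f'(z),\qquad0<|z|<1.
\end{equation}
This applies here because $f''/f'=b'$. Let $\Gamma$ be the image of the unit circle.

The Taylor coefficients of $e^{b/2}$ dominate those of $b/2$, which are nonnegative and not square summable. Hence $e^{b/2}$ is not in the Hardy space $H^2$, and $f'\notin H^1$. By the Riesz-Privalov theorem \cite[Theorem 6.8]{Pom}, the Jordan curve $\Gamma$ has finite length if and only if $f'\in H^1$. So its length is infinite.

On $M=\mathbb C\setminus\{0\}$ define an involution by $\sigma(f(z))=f(1/\bar z)$. Its fixed point set is $\Gamma$. By \eqref{eq.becker}, at the point $f(z)$ with $0<|z|<1$ we have
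$$|\partial\sigma|=(1-|z|^2)|b'(z)|/|z|,\qquad|\bar\partial\sigma|=|z|^{-2}.$$
So $\sigma$ is a smooth diffeomorphism of $M\setminus\Gamma$. The singular values of $D\sigma$ tend to $1$ as one approaches $\Gamma$ from the inside, and also from the outside because $\sigma^2=\mathrm{id}$. Let $g_0$ be the Euclidean metric. Put $g=\frac12(g_0+\sigma^*g_0)$ on $M\setminus\Gamma$ and $g=g_0$ on $\Gamma$. This metric is continuous, and $\sigma^*g=g$ off $\Gamma$.

On a small disc centered on $\Gamma$, the Euclidean Lipschitz constant of $\sigma$ tends to $1$ with the shrinking of the disc. To see this, integrate $D\sigma$ along a segment. If the segment meets $\Gamma$, integrate only up to its first and from its last point on $\Gamma$, both of which are fixed. Consequently $\sigma$ does not increase $g$-lengths, and being an involution it is an isometry.

Now $\sigma\times\mathrm{id}$ is an isometric involution of $M\times\R^{n-2}$. Suppose that it is $C^1$ in an atlas as in the statement. A $C^1$ involution is linear in suitable $C^1$ coordinates around each fixed point, so $\Gamma\times\R^{n-2}$ is a $C^1$ submanifold for that atlas. The loop $\Gamma\times\{0\}$ is homotopic within it to a piecewise $C^1$ loop. This loop is Lipschitz in the original coordinates, and its projection to $\Gamma$ has degree one and is therefore onto. So $\Gamma$ has finite length, a contradiction. \qed

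\section{Some applications to group actions}\label{sec.appl}

\subsection{The isometry group}

The isometry group of a continuous Finsler manifold is known to be a Lie group, see \cite{RS} and \cite[\S 6.2]{MT2017}. We can now describe its action.

\begin{corollary}\label{cor.group}
Let $(M,F)$ be a continuous Finsler manifold, not necessarily complete, and let $G$ be its group of distance preserving bijections. There are a homeomorphism $H$ of $M$, with $H$ and $H^{-1}$ in $C^{0,\beta}_{loc}$ for all $\beta<1$, and a smooth Riemannian metric $\hat g$ on $M$, such that $HGH^{-1}$ is a closed group of isometries of $\hat g$.
\end{corollary}

\noindent\textbf{Proof.} The isometry group of a connected locally compact metric space is locally compact and acts properly, see \cite{ManS}. By Lemma \ref{lem.blow}, $G$ is a closed subgroup of the isometry group of $d_{g_F}$, so it has the same properties. By Theorem A(a), its elements are smooth for $\cS_F$. A locally compact group acting effectively by smooth diffeomorphisms on a connected manifold is a Lie group, and its action is smooth \cite[Chapter V]{MZ}. A smooth proper action preserves a smooth Riemannian metric \cite[Theorem 4.3.1]{Palais}. We push this metric forward by a diffeomorphism $H:(M,\cS_F)\to M$ from Theorem A(c). The H\"older regularity of $H$ and $H^{-1}$ follows from Theorem A(b). \qed

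\subsection{Groups of almost isometries}

\begin{corollary}\label{cor.bilip}
Let $G$ be a group of $(1+\eps_0/2)$-bilipschitz homeomorphisms of a smooth Riemannian $n$-manifold $(M,g)$, where $\eps_0=\eps_0(n)$ is the constant of Theorem A'. Then $G$ is conjugate, by a homeomorphism of $M$, to a group of isometries of a smooth Riemannian metric on $M$.
\end{corollary}

\noindent\textbf{Proof.} The distance $d(x,y)=\sup_{\gamma\in G}d_g(\gamma x,\gamma y)$ is $G$-invariant and satisfies $d_g\leq d\leq(1+\eps_0/2)d_g$. So normal coordinates of $g$ on small balls are $\eps_0$-flat charts for $d$. We repeat the previous proof for the full isometry group of $d$, using Theorem A'. \qed

\medskip

\noindent\textbf{Remark.} For finite cyclic groups acting on closed $3$-manifolds, Corollary \ref{cor.bilip} is due to Grillet \cite{Grillet}, who obtains the explicit bilipschitz constant $1+1/4000$ by methods of three-dimensional topology. We have not computed our constant.

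\section{A brief history of the problem}\label{sec.hist}

The smoothness of Riemannian isometries goes back to Myers and Steenrod \cite{MS}. Calabi and Hartman \cite{CH} took up the question for rough metrics and found a nondifferentiable isometry between continuous ones. Their argument for H\"older metrics had a gap, see \cite{Resh78,LY}. That isometries of $C^{k,\alpha}$ metrics are $C^{k+1,\alpha}$ was established by Reshetnyak \cite{Resh78}, Shefel' \cite{Shefel}, Sabitov \cite{Sabitov} and Taylor \cite{Taylor}. In Finsler geometry, Deng and Hou \cite{DH} treated smooth strongly convex metrics, Lytchak and Yaman \cite{LY} treated H\"older metrics under a convexity assumption, and Matveev and Troyanov \cite{MT2017} obtained the general $C^{k,\alpha}$ statement. Our reduction to the Binet-Legendre metric is taken from \cite{MT2017}. Analogous H\"older results are known for conformal maps \cite{JLS} and for Lorentzian isometries \cite{Braun}.

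Dini conditions and spiral counterexamples are classical in the study of the differentiability of quasiconformal maps, see \cite{Resh94}. We therefore claim no novelty for the Riemannian case of Theorem C. Its new content is the role of the group $\Aut(N)$.

Several special cases of Theorem A were known or within reach. In dimension two, isothermal coordinates provide a structure with property (a). Lebedeva and Nepechiy \cite{LN} proved that a locally homogeneous continuous Riemannian manifold is isometric to a smooth one. The closest earlier work is that of Burkhardt-Guim \cite[Theorem 1.1 and Remark 1.10]{BG}. To a continuous Riemannian metric on a \emph{closed} manifold she associates a Ricci flow and a continuous surjection of the manifold, which semiconjugates each \emph{globally defined} isometry to a smooth one. Granted the injectivity of that surjection, this gives Corollary \ref{cor.group} for closed manifolds. Her surjection is the limit at time zero of the flow of a time dependent vector field, as is our map $h_r$. The Ricci flow, however, depends on the metric on the whole manifold, and it need not respect an isometry between open subsets. The mollifier of \S\ref{sec.moll} has finite range. This is what allows Theorem A to cover all local isometries of all manifolds, compact or not.

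The existence of \emph{some} smooth structure on an almost Euclidean metric space, without regard to isometries, goes back to Shikata \cite{Shikata} and to the intrinsic Reifenberg theorem of Cheeger and Colding \cite[Appendix 1]{CC}. From the latter we borrow the idea of approximating the space by a smooth manifold at each scale and comparing successive scales. The formula for $\rho_w$ is the centering formula of classical multidimensional scaling. The definition of balanced functions adapts the condition used by Maas and Pope \cite{MP} to approximate slow manifolds of differential equations.

\end{document}
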